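\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solitary Points on Real Surfaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e and Labs showed that the largest number of solitary points on a
surface of degree $d$ in $\RR P^3$ lies between $\frac14d^3+O(d^2)$ and
$\frac5{12}d^3+O(d^2)$, and that for $d\ge3$ it is less than the largest number
of real nodes. We give a short proof of these results, with the same explicit
bounds in every degree. The lower bound needs neither Brusotti's Theorem nor
the theory of Harnack curves. It follows from the triangle inequality, a count
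of the roots of a polynomial in one variable, and the inverse function theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A point of a surface with affine equation $g=0$ is an \emph{ordinary double
point} ($A_1$) if it is a non-degenerate critical point of $g$. If the surface
and the point are real, it is a \emph{solitary point} ($A_1^\bullet$) when the
hessian of $g$ is definite, and a \emph{node} ($A_1^-$) otherwise. We write
$\mu^3(A_1^\bullet,d)$ and $\mu^3(A_1^-,d)$ for the largest numbers of such
points on a surface of degree $d$ in $\RR P^3$, and $\mu^3(A_1,d)$ for the
complex analogue. As in \cite{BL}, a surface may have further singularities.

Put
\[
U(d)=\frac{5d^3-18d^2+25d}{12}.
\]
Brugall\'e and Labs \cite{BL} proved the bounds
\[
\begin{array}{rcccl@{\qquad}l}
\dfrac{(d-2)(2d^2-3d+4)}{8}&\le&\mu^3(A_1^\bullet,d)&\le&\lfloor U(d)\rfloor,
&d\text{ even},\\[1em]
\dfrac{(d-1)^2(d-2)}{4}&\le&\mu^3(A_1^\bullet,d)&\le&\lfloor U(d)\rfloor-1,
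&d\text{ odd},
\end{array}
\]
and deduced that
\[
\mu^3(A_1^\bullet,d)<\mu^3(A_1^-,d)\le\mu^3(A_1,d)\qquad\text{for }d\ge3.
\]
We prove all of these statements, as Theorems \ref{thm:upper}, \ref{thm:lower}
and \ref{thm:strict}.

Most of the work in \cite{BL} goes into the lower bound, and we keep the plan
devised there. One takes a plane curve $P=0$ with many solitary points, moves
the minima of $P$ among them up to one level and the maxima down to another,
and adds a Tchebychev polynomial in a third variable, as in Chmutov's method
\cite{Chm}. To carry this out, \cite{BL} quotes the theorem of Viro and
Kenyon--Okounkov \cite{KO} for the solitary points, and Mikhalkin's theorem on
Harnack curves \cite{Mik} to tell minima from maxima. The levels are then
separated by applying the transversality form of Brusotti's Theorem and
studying the projections of two strata in the space of curves.

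Section \ref{sec:plane} replaces all of this by three short arguments which use
none of these theorems. The solitary points are indexed by the triangles whose
angles are multiples of $\pi/d$, and the triangle inequality decides which of
them are maxima. A count of roots shows that polynomials of degree at most
$d-3$ interpolate arbitrary values at these points. The critical values are
therefore local coordinates on a space of perturbations of $P$, and can simply
be prescribed.

The upper bound (section \ref{sec:upper}) rests, as in \cite{BL}, on two
classical inequalities for non-singular surfaces. These are the only results on
real algebraic varieties which we quote: subtracting a small multiple of the
Laplacian takes the place of the Coste--Hironaka smoothing theorem. Section
\ref{sec:lower} contains the constructions. For the comparison with nodes we
use the real forms of Chmutov's surfaces due to Breske, Labs and van Straten
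\cite{BLS}, and we include a proof of the count that we need.

\section{A Plane Curve and Its Critical Values}\label{sec:plane}

In this section $d\ge3$ and $N=\binom{d-1}2$. Define $P(x,y)$ by
\begin{equation}\label{eq:P}
P(u^d,v^d)=\prod_{\zeta^d=\eta^d=1}(1-\zeta u-\eta v).
\end{equation}
The product has real coefficients and degree $d^2$, and it is unchanged when
$u$ or $v$ is multiplied by a $d$-th root of unity. So $P$ is a well-defined
real polynomial of degree $d$. Up to the signs of the variables it is the
polynomial used in \cite{BL}. It comes from Kenyon and Okounkov \cite{KO}, who
observe that the double points of $P=0$ arise from pairs of conjugate factors.

\subsection{Solitary Points and Triangles}

Let $I$ be the set of the $N$ pairs of integers $(a,b)$ with $a,b\ge1$ and
$a+b<d$. For $(a,b)\in I$, draw the triangle in the upper half-plane with base
$[0,1]$ and with angles $a\pi/d$ at $0$ and $b\pi/d$ at $1$. Its third vertex
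$t=t_{ab}$ satisfies
\[
t=re^{i\pi a/d},\qquad 1-t=se^{-i\pi b/d},
\]
where $1,r,s$ are the lengths of the sides. We set
\[
p_{ab}=\bigl(t^d,(1-t)^d\bigr)=\bigl((-1)^ar^d,\,(-1)^bs^d\bigr)\in\RR^2.
\]
This point determines $r$ and $s$, and hence the triangle. So the $N$ points
$p_{ab}$ are distinct.

\begin{Lem}\label{lem:extrema}
Each $p_{ab}$ is a non-degenerate local extremum of $P$ with value $0$. It is a
maximum if $a$ and $b$ are both even, and a minimum otherwise.
\end{Lem}

\begin{proof}
Near $p_{ab}$ we use the real coordinates $u=|x|^{1/d}$, $v=|y|^{1/d}$. In
these coordinates the point is $(r,s)$, and \eqref{eq:P} becomes
\[
P=\prod_{\zeta^d=(-1)^a,\ \eta^d=(-1)^b}(1-\zeta u-\eta v).
\]
If a factor vanishes at $(r,s)$, then $\zeta r=1-\eta s$ has distance $r$ from
$0$ and distance $s$ from $1$, so it equals $t$ or $\bar t$. Thus exactly two
factors vanish, namely
\[
\ell=1-e^{i\pi a/d}u-e^{-i\pi b/d}v
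\]
and $\bar\ell$, and we have $P=|\ell|^2R$ with $R(r,s)\ne0$. Since $0<a+b<d$,
the affine map $\ell\colon\RR^2\to\CC$ is bijective. Hence $(r,s)$ is a
critical point with value $0$ whose hessian is definite, with the sign of
$R(r,s)$.

The factors of $R$ with $(\zeta,\eta)\notin\RR^2$ come in conjugate pairs and
do not affect this sign. The others take values of the form $1\pm r\pm s$. By
the triangle inequality, the only negative number of this form is $1-r-s$. It
occurs exactly when $\zeta=\eta=1$ is allowed, that is, when $a$ and $b$ are
both even.
\end{proof}

\subsection{Prescribing the Critical Values}

Let $V$ be the space of real polynomials in $x,y$ of degree at most $d-3$. Its
dimension is $N$. The next lemma is a case of the classical independence of the
conditions imposed by double points on adjoint curves, which also underlies
Brusotti's Theorem. For our curve it reduces to counting roots; a similar count
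is used in \cite{KO}.

\begin{Lem}\label{lem:interp}
The linear map $V\to\RR^I$, $q\mapsto\bigl(q(p_{ab})\bigr)$, is bijective.
\end{Lem}

\begin{proof}
It suffices to prove injectivity. If $q$ vanishes at all $p_{ab}$, then
$q(\tau^d,(1-\tau)^d)$ has the $2N$ distinct roots $\tau=t_{ab},\bar t_{ab}$.
Its degree is at most $d(d-3)=2N-2$, so it is zero. Therefore $q(u^d,v^d)$ is
divisible by $1-u-v$ and, by symmetry, by all $d^2$ factors in \eqref{eq:P}.
As its degree is less than $d^2$, we get $q=0$.
\end{proof}

\begin{Prop}\label{prop:levels}
Let $\beta$ be the number of pairs $(a,b)\in I$ with $a$ and $b$ even. For
every sufficiently small $\eps>0$ there is a real polynomial $f_\eps(x,y)$ of
degree $d$ with $N-\beta$ non-degenerate local minima of value $\eps$ and
$\beta$ non-degenerate local maxima of value $-\eps$. Moreover, $f_\eps\to P$
as $\eps\to0$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:extrema} and the implicit function theorem, for small
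$q\in V$ the polynomial $P+q$ has a non-degenerate extremum $p_{ab}(q)$ near
$p_{ab}$, of the same kind, which depends smoothly on $q$. Let
\[
c_{ab}(q)=(P+q)\bigl(p_{ab}(q)\bigr)
\]
be its value. Then $c_{ab}(0)=0$. Since the gradient of $P$ vanishes at
$p_{ab}$, the differential of $c_{ab}$ at $0$ is $q\mapsto q(p_{ab})$. By Lemma
\ref{lem:interp}, the map $(c_{ab})\colon V\to\RR^I$ is thus a local
diffeomorphism at $0$. Take $f_\eps=P+q$, where $q$ is the small solution of
the equations $c_{ab}(q)=\eps$ for the minima and $c_{ab}(q)=-\eps$ for the
maxima.
\end{proof}

\section{Surfaces in $\RR P^3$: The Upper Bound}\label{sec:upper}

Let $Y\subset\CC P^3$ be a non-singular real surface of degree $d$, with real
part $\RR Y$. We write $b_i$ for Betti numbers with coefficients in $\ZZ/2$,
and $b_*$ for their sum. The Smith--Thom inequality and the
Comessatti--Petrovskii--Oleinik inequality (see \cite{DK} for both) state that
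\[
b_*(\RR Y)\le b_*(Y)=d^3-4d^2+6d,\qquad
\chi(\RR Y)\le h^{1,1}(Y)=\frac{2d^3-6d^2+7d}{3}.
\]
A closed surface has $b_0=b_2$, and so $b_*+\chi=4b_0$. Adding the two
inequalities gives the well-known estimate
\begin{equation}\label{eq:b0}
b_0(\RR Y)\le U(d).
\end{equation}

It remains to turn solitary points into connected components. The perturbation
below is a variant of the one by first derivatives which is sketched in a
remark of \cite{BL}, following Coste and Hironaka.

\begin{Thm}\label{thm:upper}
We have $\mu^3(A_1^\bullet,d)\le\lfloor U(d)\rfloor$ for even $d$, and
$\mu^3(A_1^\bullet,d)\le\lfloor U(d)\rfloor-1$ for odd $d$.
\end{Thm}

\begin{proof}
Let $p_1,\dots,p_n$ be solitary points of a surface of degree $d$, and let
$g=0$ be its equation in an affine chart containing them. Choose small disjoint
closed balls $B_i$ centered at the $p_i$. On $\partial B_i$, the polynomial $g$
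has the sign of its definite hessian at $p_i$. This is also the sign of the
trace $\Delta g(p_i)$ of that hessian. So for small $\delta>0$, the polynomial
\[
g-\delta\,\Delta g
\]
is strictly of one sign on $\partial B_i$ and strictly of the other at $p_i$,
for every $i$.

This condition is open. It therefore holds for a nearby real polynomial of
degree $d$ which defines a non-singular surface $Y\subset\CC P^3$. Then $\RR Y$
meets $B_i$ but not $\partial B_i$, so it has a component inside each $B_i$. If
$d$ is odd, $\RR Y$ also meets the plane at infinity, and so has at least one
more component. Now apply \eqref{eq:b0}.
\end{proof}

\section{Surfaces in $\RR P^3$: Two Constructions}\label{sec:lower}

This section is devoted to the two remaining statements.

\begin{Thm}\label{thm:lower}
For all $d\ge1$,
\[
\mu^3(A_1^\bullet,d)\ge
\begin{cases}
\frac18(d-2)(2d^2-3d+4),& d\text{ even},\\[0.3em]
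\frac14(d-1)^2(d-2),& d\text{ odd}.
\end{cases}
\]
\end{Thm}

\begin{Thm}\label{thm:strict}
For all $d\ge3$ we have
$\mu^3(A_1^\bullet,d)<\mu^3(A_1^-,d)\le\mu^3(A_1,d)$.
\end{Thm}

\subsection{Separated Variables}

Both proofs use Chmutov's method \cite{Chm}. The Tchebychev polynomial $T_d$,
defined by $T_d(\cos\theta)=\cos d\theta$, has the $d-1$ non-degenerate
critical points $\cos(k\pi/d)$, $0<k<d$. Of these, $\lfloor\frac d2\rfloor$ are
minima with value $-1$ and $\lfloor\frac{d-1}2\rfloor$ are maxima with value
$+1$.

Let $h(x,y)$ be a real polynomial of degree at most $d$. A non-degenerate real
critical point of $h$ and a critical point of $T_d$ with opposite values give
an ordinary double point of the degree $d$ surface
\[
h(x,y)+T_d(z)=0.
\]
The hessian there is block diagonal. So the point is solitary if both critical
points are minima or both are maxima, and it is a node otherwise.

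\subsection{Solitary Points: Proof of Theorem \ref{thm:lower}}

For $d\le2$ the bound is $0$. For $d\ge3$, take $h=f_\eps/\eps$ with $f_\eps$
as in Proposition \ref{prop:levels}. Its minima of value $+1$ match the minima
of $T_d$, and its maxima of value $-1$ match the maxima of $T_d$. This gives
\[
(N-\beta)\Bigl\lfloor\frac d2\Bigr\rfloor
+\beta\Bigl\lfloor\frac{d-1}2\Bigr\rfloor
\]
solitary points. For odd $d$, this number is
$\frac12N(d-1)=\frac14(d-1)^2(d-2)$. For even $d$, halving $a$ and $b$ shows
that $\beta=\binom{d/2-1}{2}$, and the number is
\[
\frac{Nd}2-\beta=\frac{d(d-1)(d-2)}4-\frac{(d-2)(d-4)}8
=\frac{(d-2)(2d^2-3d+4)}8.
\]
This proves the theorem.\qed

\begin{Rem}
Although the theorem does not require it, for small $\eps$ these surfaces have
no other singularities in $\CC P^3$. The end of the proof of Lemma
\ref{lem:interp} shows that no non-zero complex polynomial of degree less than
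$d$ vanishes on the curve $(\tau^d,(1-\tau)^d)$. Some irreducible factor of $P$
does vanish there, so $P$ is irreducible. By the genus formula, the $N$ points
$p_{ab}$ are the only singularities of the projective curve $P=0$. Hence the
nearby projective curves $f_\eps=0$ and $f_\eps=\pm\eps$ can be singular only
near the $p_{ab}$, and thus only at the $N$ extrema of Proposition
\ref{prop:levels}.

A singular point of the surface in $\CC^3$ has $T_d'(z)=0$ and lies over a
singular point of $f_\eps=\pm\eps$, so it has been counted. At a singular point
at infinity, the $z$-derivative of the homogeneous equation forces $z=0$. The
point would then be a singular point at infinity of the curve $f_\eps=0$, and
there is none.
\end{Rem}

\subsection{Nodes: Proof of Theorem \ref{thm:strict}}

Up to normalization, the polynomial in the next lemma is the real folding
polynomial of \cite{BLS}, and the computation goes back to \cite{Chm}. Exact
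counts and refinements can be found in \cite{BLS,Esc}. An estimate is enough
for us.

\begin{Lem}\label{lem:folding}
For $d\ge3$ there is a real polynomial $G(x,y)$ of degree at most $d$ with at
least $\binom d2$ non-degenerate saddles of value $-1$ and at least
$\frac13d(d-3)$ non-degenerate local minima of value $-\frac32$.
\end{Lem}

\begin{proof}
Put $w=x+iy$, let $\rho_1,\rho_2,\rho_3$ be the roots of
$\rho^3-w\rho^2+\bar w\rho-1$, and set
\[
G=\operatorname{Re}\,(\rho_1^d+\rho_2^d+\rho_3^d).
\]
By Newton's identities, $G$ is a polynomial in $x,y$ of degree at most $d$.

If $\theta_1,\theta_2,\theta_3$ are real with sum $0$ and
$w=\sum e^{i\theta_j}$, then the roots are $\rho_j=e^{i\theta_j}$. So each set
of three distinct numbers of modulus $1$ with product $1$ gives a point $w$,
and different sets give different points. Since simple roots depend smoothly on
$w$, the plane $\sum\theta_j=0$ provides local coordinates near such a point.
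In these coordinates $G=\sum\cos d\theta_j$. Its differential and its hessian
are the forms
\[
-d\sum\xi_j\sin d\theta_j\qquad\text{and}\qquad
-d^2\sum\xi_j^2\cos d\theta_j
\]
on the plane $\xi_1+\xi_2+\xi_3=0$.

First let $\{\rho_1,\rho_2\}$ be one of the $\binom d2$ pairs of distinct
$d$-th roots of $-1$, and put $\rho_3=1/(\rho_1\rho_2)$. Then $\rho_3^d=1$, so
the three numbers are distinct. The sines vanish, the value of $G$ is $-1$, and
the hessian is $d^2(\xi_1^2+\xi_2^2-\xi_3^2)=-2d^2\xi_1\xi_2$. These are the
saddles.

Next let $\omega$ be one of the two primitive cube roots of unity. There are
$d^2$ ordered triples of $d$-th roots of $\omega$ with product $1$, and at most
$3d$ of them have a repeated entry. The two choices of $\omega$ thus give at
least $2(d^2-3d)/6$ sets. For each of them the three sines are equal and the
three cosines are $-\frac12$. So the differential vanishes, the value is
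$-\frac32$, and the hessian is positive definite.
\end{proof}

Now take $h=4G+5$. Its saddles of value $+1$ match the minima of $T_d$, and its
minima of value $-1$ match the maxima of $T_d$. All the resulting double points
are nodes, so
\[
\mu^3(A_1^-,d)\ge\binom d2\Bigl\lfloor\frac d2\Bigr\rfloor
+\frac{d(d-3)}3\Bigl\lfloor\frac{d-1}2\Bigr\rfloor
=U(d)+
\begin{cases}
\frac1{12}d(5d-13),& d\text{ even},\\[0.3em]
\frac13d(d-4),& d\text{ odd}.
\end{cases}
\]
For every $d\ge4$ this exceeds $U(d)$, and Theorem \ref{thm:upper} gives the
strict inequality. For $d=3$, Theorem \ref{thm:upper} allows at most three
solitary points, whereas Cayley's cubic $\sum_{i<j<k}x_ix_jx_k=0$ has nodes at
the four coordinate points. Finally, $\mu^3(A_1^-,d)\le\mu^3(A_1,d)$ because
every node is a complex ordinary double point.\qed

\end{document}
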